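\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\surf}{\nabla_{\Gamma}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Beff}{\mathcal{B}_{\mathrm{eff}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Os}{\Omega^{*}}
\newcommand{\Tub}{\mathrm{Tub}}
\newcommand{\wG}{\rightharpoonup_{\Gamma}}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\title{The diffuse domain approach for a bulk-surface system:\\ Lipschitz boundaries and sharp rates of convergence}
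\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diffuse domain approximation of a coupled bulk-surface elliptic system, with bulk profile $\xi$, surface profile $\delta$ and interface width $\eps$. We prove strong convergence on every bounded Lipschitz domain, for bounded measurable coefficients and every coupling strength, including an infinite one in the limit. For more regular problems we determine the exact order of accuracy. The bulk error in $L^2$ and the surface error in weighted $H^1$ are of order $\eps^2$ if $\delta=-\xi'$, and only of order $\eps$ otherwise. The corresponding bulk errors in weighted $H^1$ are of order $\eps^{3/2}$ and $\eps^{1/2}$. The convergence results and upper bounds include surface equations and Robin and Neumann problems. For the Dirichlet problem with penalty $\eps^{-m}$ we prove convergence for all $m>0$, and we find the sharp $L^2$ rate for the two standard regularisations.
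\end{abstract}

\noindent\textbf{Key words.} diffuse domain method, bulk-surface equations, weighted Sobolev spaces, Lipschitz domains, sharp error estimates

\smallskip
\noindent\textbf{AMS subject classifications.} 35J25, 35J70, 35B25, 46E35, 41A25

\section{Introduction}
The diffuse domain approach \cite{RV,LLRV} trades a problem on a complicated domain $\Os\subset\R^n$, $n\ge2$, for a problem with weights on a simple domain $\Omega\supset\overline{\Os}$. The boundary $\Gamma=\pd\Os$ enters only through these weights, which vary across a layer of width $\eps$. We ask how rough $\Gamma$ may be, and how the error depends on the choice of weights.

We consider the system
\begin{equation*}
(\mathrm{CSI})\qquad
\begin{alignedat}{2}
-\nabla\cdot(\A\nabla u)+au&=f&&\quad\text{in }\Os,\\
-\surf\cdot(\B\surf v)+bv+K(v-u)&=g&&\quad\text{on }\Gamma,\\
\A\nabla u\cdot\nu+\beta u&=K(v-u)+h&&\quad\text{on }\Gamma,
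\end{alignedat}
\end{equation*}
where $\nu$ is the outer normal and $K,\beta\ge0$ are constants. For $\beta=0$ and $h=0$ this is the coupled system of Abels, Lam and Stinner \cite{ALS}. For $K=0$ it splits into a surface equation and a Robin or Neumann problem.

Let $d$ be the signed distance to $\Gamma$, negative in $\Os$, and put $\xi_\eps=\xi(d/\eps)$ and $\delta_\eps=\eps^{-1}\delta(d/\eps)$. With the data extended to $\Omega$, and natural boundary conditions on $\pd\Omega$, the approximation reads
\begin{equation*}
(\mathrm{CDD})\qquad
\begin{aligned}
-\nabla\cdot(\xi_\eps\A\nabla u^\eps)+\xi_\eps au^\eps+\beta\delta_\eps u^\eps&=\xi_\eps f+\delta_\eps h+K\delta_\eps(v^\eps-u^\eps),\\
-\nabla\cdot(\delta_\eps\B\nabla v^\eps)+\delta_\eps bv^\eps&=\delta_\eps g-K\delta_\eps(v^\eps-u^\eps).
\end{aligned}
\end{equation*}
The two pairs of profiles singled out in \cite{ALS} come from the double-well and double-obstacle potentials. Normalised so that $\int\delta=1$, they are
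\begin{equation}\label{profiles}
\begin{aligned}
\xi^{DW}(z)&=\tfrac12\bigl(1-\tanh\tfrac{z}{\sqrt2}\bigr),&\delta^{DW}(z)&=\tfrac{3}{4\sqrt2}\,\mathrm{sech}^4\tfrac{z}{\sqrt2},\\
\xi^{DO}(z)&=\tfrac12(1-\sin z),&\delta^{DO}(z)&=\tfrac2\pi\cos^2z\qquad(|z|\le\tfrac\pi2),
\end{aligned}
\end{equation}
where the second pair is continued by constants. Another common choice is $\delta=-\xi'$, that is, $\delta_\eps=|\nabla\xi_\eps|$.

In \cite{ALS}, solutions of (CDD) are shown to converge strongly, without a rate, if $\Gamma$ is of class $C^3$ and $b\ge K$. The Neumann problem is treated there after a reduction to homogeneous boundary data, and the Dirichlet problem for penalties $\eps^{-m}$ with $m\le1$. The need for $C^3$ regularity and the last two restrictions are discussed in \cite[\S\S5.1--5.3]{ALS}. For equations posed on a moving surface, see \cite{ES} for convergence and \cite{DS} for the error analysis of a discretisation.

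Rates are known for a single bulk equation with $\delta_\eps=|\nabla\xi_\eps|$. Burger, Elvetun and Schlottbom \cite{BES} treat Robin and Neumann problems on $C^{1,1}$ domains with layers of finite width. For $C^\infty$ boundaries and data they prove the order $\eps^{3/2}$ in weighted $H^1$, and they obtain the order $\eps^2$ in $L^2$ in the plane under a further, unverified hypothesis. Hao, Ju and Xu \cite{HJX} give the orders $\eps^2$ in $L^2$ and $\eps$ in $H^1$ for a parabolic Neumann problem. By formal asymptotics and computation, Lerv{\aa}g and Lowengrub \cite{LL} found that for the Robin problem with a $\tanh$ profile the weight $|\nabla\xi_\eps|$ gives second order, whereas a multiple of $\eps|\nabla\xi_\eps|^2$ gives first order. Other approximations of Dirichlet conditions are studied in \cite{FGRV,Sch,YGL}, and transmission conditions in \cite{LMWW}.

In this work we first remove all four restrictions of \cite{ALS} just mentioned, assuming only that $\Gamma$ is Lipschitz. We also find that $\B$ must in general be replaced by a Schur complement in the limit. We then prove the following orders of convergence for more regular problems, and show that each is sharp for the coupled system:
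\begin{center}
\begin{tabular}{l|ccc}
 & bulk, weighted $H^1$ & bulk, $L^2$ & surface, weighted $H^1$\\ \hline
$\delta\ne-\xi'$ & $\eps^{1/2}$ & $\eps$ & $\eps$\\
$\delta=-\xi'$ & $\eps^{3/2}$ & $\eps^2$ & $\eps^2$
\end{tabular}
\end{center}
Thus the method has second order if and only if $\delta=-\xi'$. In particular, both pairs in \eqref{profiles} give first order only. We are not aware of earlier rates for the coupled system.

Section \ref{sec:main} contains the assumptions and statements. The tools are developed in Section \ref{sec:tech} and the theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:disc} relates the results to earlier ones.

\section{General assumptions and main results}\label{sec:main}
Throughout, $\eps>0$ is sufficiently small, and $C,c>0$ do not depend on $\eps$. We omit the Lebesgue and surface measures from integrals. We write $\Tub^t=\{x\in\Omega:|d(x)|<t\}$ and $\chi=1_{(-\infty,0)}$. For any function $\rho$ on $\R$ other than $\delta$ we put $\rho_\eps=\rho(d/\eps)$. In particular, $\chi_\eps$ is the indicator function of $\Os$.

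\subsection{Assumptions on the data and their extensions}
A Lipschitz surface need not have a continuous closest point map. We therefore specify only the sense in which an extension attains its values on $\Gamma$.

\begin{defn}
For $G\in L^2(\Omega)$ let
\[
[G]^2=\sup_{t>0}\frac1{2t}\int_{\Tub^t}|G|^2,\qquad [G]_0^2=\limsup_{t\to0}\frac1{2t}\int_{\Tub^t}|G|^2 .
\]
We say that $G$ has the \emph{layer trace} $G_0\in L^2(\Gamma)$ if there are $\psi_j\in C(\overline\Omega)$ with $[G-\psi_j]_0+\norm{G_0-\psi_j}_{L^2(\Gamma)}\to0$.
\end{defn}

The layer trace is unique by Lemma \ref{lem:layer}, and we denote it by $G$ again.

\begin{assump}[Domain and data]\label{as:data}
The sets $\Os\Subset\Omega$ are bounded Lipschitz domains. The coefficients $\A,\B,a,b$ lie in $L^\infty(\Omega)$, and $f,g,h\in L^2(\Omega)$. For some $\theta>0$ we have $a,b\ge\theta$ and $\A X\cdot X,\ \B X\cdot X\ge\theta|X|^2$ for all $X\in\R^n$. The functions $\B,b,g,h$ have layer traces, which are the surface data of (CSI).
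\end{assump}

No symmetry is assumed. All surface data with these bounds have such extensions, and the extensions used in \cite{ALS} are of this kind; see Section \ref{sec:layer}.

\subsection{Assumptions on regularisations}
We say that $\rho:\R\to\R$ \emph{decays rapidly} if it is continuous off a finite set and $|z|^j\rho(z)$ is bounded for each $j\ge0$. Let
\[
\zeta(z)=\int_z^\infty\delta .
\]
The condition $\delta=-\xi'$ then means $\xi=\zeta$.

\begin{assump}[Profiles]\label{as:prof}
The function $\xi$ is continuous and nonincreasing, with $\xi(-\infty)=1$, $\xi(0)=\frac12$ and $\xi(\infty)=0$. The function $\delta\ge0$ is continuous, even, nonincreasing in $|z|$ and rapidly decaying, with $\int\delta=1$. Moreover, one of the following holds:
\begin{equation}\label{compat}
\text{(A)}\ \ \delta(z)\le C(1+|z|)\xi(z);\qquad\text{(B)}\ \ \delta\text{ has compact support and }\zeta\le C\xi .
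\end{equation}
\end{assump}

Case (A) contains all profiles admitted in \cite{ALS}, where $\delta\le C\xi$. Case (B) allows $\delta=-\xi'$ with a layer of finite width.

\subsection{Weighted spaces and weak formulations}
For $\omega=\xi_\eps$ or $\delta_\eps$ let $\norm{\phi}_{0,\omega}^2=\int_\Omega\omega|\phi|^2$ and $\norm{\phi}_{1,\omega}^2=\norm{\phi}_{0,\omega}^2+\norm{\nabla\phi}_{0,\omega}^2$. The Hilbert space $H^1(\Omega,\omega)$ consists of all $\phi\in H^1_{\rm loc}(\{\omega>0\})$ of finite norm. We write $w^\eps\wG w$ if $\int_\Omega\delta_\eps w^\eps G\to\int_\Gamma wG$ for every $G$ with a layer trace.

For $U=(u,v)$ and $\Phi=(\phi,\psi)$ set
\begin{align*}
a_B^\eps(u,\phi)&=\int_\Omega\xi_\eps(\A\nabla u\cdot\nabla\phi+au\phi),\qquad
\fl^\eps(\Phi)=\int_\Omega\xi_\eps f\phi+\delta_\eps(g\psi+h\phi),\\
\fa^\eps(U,\Phi)&=a_B^\eps(u,\phi)+\int_\Omega\delta_\eps\bigl(\B\nabla v\cdot\nabla\psi+bv\psi+\beta u\phi+K(v-u)(\psi-\phi)\bigr).
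\end{align*}
A weak solution of (CDD) is a pair $U^\eps=(u^\eps,v^\eps)\in H^1(\Omega,\xi_\eps)\times H^1(\Omega,\delta_\eps)$ with $\fa^\eps(U^\eps,\cdot)=\fl^\eps$.

The forms $a_B,\fa,\fl$ are obtained by replacing $\int_\Omega\xi_\eps$ by $\int_{\Os}$, $\int_\Omega\delta_\eps$ by $\int_\Gamma$, and $\B\nabla v\cdot\nabla\psi$ by $\Beff\surf v\cdot\surf\psi$. Here, for tangent vectors $\tau$,
\begin{equation}\label{Beff}
\Beff\tau=\B\Lambda\tau,\qquad\Lambda\tau=\tau-\frac{\B\tau\cdot\nu}{\B\nu\cdot\nu}\,\nu .
\end{equation}
The vector $\Beff\tau$ is tangential, and $\Beff\tau\cdot\tau=\B\Lambda\tau\cdot\Lambda\tau\ge\theta|\tau|^2$. If $\B$ maps tangent vectors to tangent vectors, then $\Lambda\tau=\tau$ and $\Beff\tau=\B\tau$.

From now on (CSI) is understood with the coefficient $\Beff$. By the Lax--Milgram theorem it has a unique weak solution, that is, a pair $U\in H^1(\Os)\times H^1(\Gamma)$ with $\fa(U,\cdot)=\fl$. We also allow $K=\infty$ in (CSI). In that case the term with $K$ is dropped, and trial and test pairs are required to agree on $\Gamma$.

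For the Dirichlet problem with boundary values given by $\tilde g\in H^1(\Omega)$, let $w\in H^1_0(\Os)$ solve $a_B(w+\tilde g,\phi)=\int_{\Os}f\phi$ for all $\phi\in H_0^1(\Os)$, and extend $w$ by zero. Following \cite{ALS}, its approximation with exponent $m>0$ is the function $w^\eps\in H^1(\Omega,\xi_\eps)$ with
\begin{equation}\label{DDD}
a_B^\eps(w^\eps+\tilde g,\phi)+\eps^{-m}\int_\Omega\delta_\eps w^\eps\phi=\int_\Omega\xi_\eps f\phi\qquad\text{for all }\phi\in H^1(\Omega,\xi_\eps).
\end{equation}

\subsection{Convergence results}
\begin{thm}[Strong convergence on Lipschitz domains]\label{thm:conv}
Let Assumptions \ref{as:data} and \ref{as:prof} hold. Then {\rm(CDD)} and \eqref{DDD} have unique weak solutions.
\begin{itemize}
\item[(i)] Let $(u^\eps,v^\eps)$ solve {\rm(CDD)} with coupling constants $K_\eps\in[0,\infty)$, where $K_\eps\to K\in[0,\infty]$, and let $(u,v)$ solve {\rm(CSI)}. Let $u^E\in H^1(\Omega)$ extend $u$, and let $V,Z$ have the layer traces $v$ and $\Lambda\surf v$. Then
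\[
\norm{u^\eps-u^E}_{1,\xi_\eps}+\norm{v^\eps-V}_{0,\delta_\eps}+\norm{\nabla v^\eps-Z}_{0,\delta_\eps}\to0 .
\]
In particular, $u^\eps\to u$ in $H^1(\Os)$. If $K+\beta>0$, then also $\norm{u^\eps-u^E}_{0,\delta_\eps}\to0$.
\item[(ii)] For every $m>0$ we have $\norm{w^\eps-w}_{1,\xi_\eps}\to0$.
\end{itemize}
\end{thm}

\subsection{Rates of convergence}
In this subsection $K<\infty$ is fixed and $\Gamma$ is of class $C^2$. Choose $\eta>0$ so small that $\Tub^{3\eta}\Subset\Omega$ is a tubular neighbourhood with closest point map $p$. On this set we write $\nu=\nabla d$. Fix an even $\vartheta\in C_c^\infty(-2,2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. For functions $\psi$ on $\Gamma$ let $\psi^E=\vartheta(d/\eta)\,\psi\circ p$. For functions $u$ on $\Os$ let $u^E$ be given by an extension operator that is bounded on $H^1$, $H^2$ and $H^3$.

\begin{assump}[Regularity for first order]\label{as:R1}
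Assumptions \ref{as:data} and \ref{as:prof} hold, $\xi-\chi$ decays rapidly, $\Gamma\in C^2$, $\A\in C^{0,1}(\overline\Omega)$ and $a\in C(\overline\Omega)$. The coefficients $\B,b$ are constant along normals in $\Tub^{2\eta}$, and $\B$ and $\B^T$ map tangent vectors to tangent vectors. The data $g,h$ are extended as $g^E,h^E$.
\end{assump}

\begin{assump}[Regularity for second order]\label{as:R2}
Assumption \ref{as:R1} holds, $\Gamma\in C^3$, $\A\in C^{1,1}(\overline\Omega)$, $a\in C^{0,1}(\overline\Omega)$ and $\B\in C^{0,1}(\Gamma)$.
\end{assump}

A tangential diffusion tensor satisfies the structural condition on $\B$ once $\nu\otimes\nu$ is added to it. For $k=1,2$ put
\[
N_k=\norm{f}_{H^k(\Omega)}+\norm{g}_{H^{1/2}(\Gamma)}+\norm{h}_{H^{k-1/2}(\Gamma)} .
\]

\begin{thm}[Error estimates]\label{thm:rates}
Let either $k=1$ and Assumption \ref{as:R1} hold, or $k=2$, Assumption \ref{as:R2} hold and $\delta=-\xi'$. Then, with $C$ independent of $\eps,f,g,h$,
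\[
\eps^{1/2}\norm{u^\eps-u^E}_{1,\xi_\eps}+\norm{u^\eps-u}_{L^2(\Os)}+\norm{v^\eps-v^E}_{1,\delta_\eps}\le C\eps^kN_k .
\]
\end{thm}

The leading error is governed by the two constants
\[
\kappa=\int_{\{\xi>0\}}\frac{(\zeta-\xi)^2}{\xi},\qquad\mu=\int_\R(\xi-\zeta).
\]
Under Assumption \ref{as:R1} both are finite, and $\kappa=0$ exactly when $\delta=-\xi'$. We have $\mu=0$ whenever $\xi(z)+\xi(-z)=1$, as in \eqref{profiles}.

\begin{thm}[Leading error and optimality]\label{thm:sharp}
Let Assumption \ref{as:R1} hold, let $N_1<\infty$, and set $y=(\A\nabla u\cdot\nu)/(\A\nu\cdot\nu)$ on $\Gamma$.
\begin{itemize}
\item[(i)] We have $\eps^{-1}\norm{u^\eps-u^E}_{1,\xi_\eps}^2\to\kappa\norm{y}_{L^2(\Gamma)}^2$.
\item[(ii)] If $\mu=0$, then $\eps^{-1}(u^\eps-u)\rightharpoonup u_1$ in $L^2(\Os)$ and $\eps^{-1}(v^\eps-v^E)\wG v_1$, where $(u_1,v_1)$ solves {\rm(CSI)} with the data
\[
(f_1,g_1,h_1)=\bigl(0,\ K\kappa y,\ -(K+\beta)\kappa y\bigr).
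\]
If $\kappa y\not\equiv0$, then $u_1\ne0$ when $K+\beta>0$, and $v_1\ne0$ when $K>0$.
\item[(iii)] Suppose that $\Gamma$ and the coefficients are smooth and $K+\beta>0$. If $\delta\ne-\xi'$, there are smooth data with $\liminf\eps^{-1}\norm{u^\eps-u}_{L^2(\Os)}>0$. If $\delta=-\xi'$, each of
\[
\eps^{-3/2}\norm{u^\eps-u}_{H^1(\Os)},\qquad\eps^{-2}\norm{u^\eps-u}_{L^2(\Os)}
\]
has a positive lower limit for suitable smooth data. If $K>0$, both $L^2$ lower bounds also hold for $\norm{v^\eps-v^E}_{0,\delta_\eps}$.
\end{itemize}
\end{thm}

For the Dirichlet problem, let $\lambda=\lambda(\eps)$ be the smallest number with
\begin{equation}\label{lambda}
\lambda\ge\max(\eps,\eps^m),\qquad\eps^{2-m}\int_{\lambda/\eps}^\infty z^2\delta(z)\,dz\le\lambda .
\end{equation}
Since $\delta$ decays rapidly, $\lambda\to0$. For $m\le1$ we have $\lambda\asymp\eps^m$. For $m>1$ we have $\lambda\asymp\eps$ if $\delta$ has compact support, and $\lambda\sim\frac{m-1}{2\sqrt2}\,\eps|\log\eps|$ if $\delta=\delta^{DW}$.

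\begin{thm}[Dirichlet problem]\label{thm:dir}
Under Assumption \ref{as:R1}, for every $m>0$,
\[
\lambda^{1/2}\norm{w^\eps-w}_{H^1(\Os)}+\norm{w^\eps-w}_{L^2(\Os)}\le C\lambda\bigl(\norm{f}_{H^1(\Omega)}+\norm{\tilde g}_{H^2(\Omega)}\bigr).
\]
For both pairs in \eqref{profiles} and every $m>0$, there is a problem on a ball with smooth data for which $\norm{w^\eps-w}_{L^2(\Os)}\ge c\lambda$.
\end{thm}

\section{Technical results}\label{sec:tech}
Until Section \ref{sec:res} we use only Assumptions \ref{as:data} and \ref{as:prof}.

\subsection{Integrals over layers around a Lipschitz boundary}\label{sec:layer}
Near each point of $\Gamma$, after a rotation, $d$ is the signed distance function of the subgraph $D=\{x_n<\gamma(x')\}$ of a Lipschitz function on $\R^{n-1}$. With $c=(1+\mathrm{Lip}(\gamma)^2)^{-1/2}$ we have $D-te_n+B_{ct}\subset D$ for $t>0$, and the analogous inclusion holds for the complement. Hence
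\begin{equation}\label{transv}
c\le\pd_nd\le1\ \text{ a.e.},\qquad c|t|\le|d(x',\gamma(x')+t)|\le|t| .
\end{equation}
Fix smooth functions $\mu_i\ge0$, compactly supported in finitely many such charts in $\Omega$, with $\sum\mu_i\le1$ and with equality near $\Gamma$.

For $G_0\in L^2(\Gamma)$, extend $G_0$ constantly in the direction $e_n$ of each chart, and add up these extensions with the weights $\mu_i$. The result $G$ satisfies $[G]\le C\norm{G_0}_{L^2(\Gamma)}$, and it is continuous if $G_0$ is. By density, $G$ has the layer trace $G_0$. For a coefficient, adding $\theta(1-\sum\mu_i)$ times the identity preserves the lower bound. If $\Gamma\in C^2$, the same argument applies to any $G\in L^2(\Omega)$ that equals $G_0\circ p$ near $\Gamma$.

\begin{lemma}\label{lem:layer}
Let $\rho$ decay rapidly.
\begin{itemize}
\item[(a)] We have $\int_\Omega|\rho_\eps|G^2\le C\eps[G]^2$. If $G_1,G_2$ have layer traces, then
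\begin{equation}\label{layerlim}
\frac1\eps\int_\Omega\rho_\eps G_1G_2\to\int_\R\rho\ \int_\Gamma G_1G_2 .
\end{equation}
If in addition $G_1$ is bounded, the layer trace of $G_1G_2$ exists and is the product of the layer traces.
\item[(b)] If $G\in H^1(\Omega)$, then $[G]\le C\norm{G}_{H^1(\Omega)}$, and the Sobolev trace of $G$ is its layer trace.
\item[(c)] The field $\nabla d$ has the layer trace $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Bound $|\rho|$ by $C(1+z^2)^{-1}$, and write this majorant as a superposition of indicator functions of symmetric intervals. This gives the first claim, and also $\limsup\eps^{-1}\int|\rho_\eps|G^2\le C[G]_0^2$. It therefore suffices to prove \eqref{layerlim} when $G_1G_2=\psi$ is continuous and supported in a chart.

Where $\gamma$ is differentiable, the blow-up of $D$ is a half-space. Thus
\[
\eps^{-1}d(x',\gamma(x')+\eps z)\to z/J(x'),\qquad J=(1+|\nabla\gamma|^2)^{1/2}.
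\]
Substitute $x_n=\gamma(x')+\eps z$. By \eqref{transv} and dominated convergence, the left side of \eqref{layerlim} tends to $\iint\rho(z/J)\psi(x',\gamma(x'))\,dz\,dx'=\int\rho\int_\Gamma\psi$.

By \eqref{layerlim}, a bounded function has a bounded layer trace. For the product, write $G_1G_2-\psi_1\psi_2=G_1(G_2-\psi_2)+(G_1-\psi_1)\psi_2$, and choose first $\psi_2$ and then $\psi_1$.

(b) The traces of $G$ on the shifted graphs $\{x_n=\gamma+t\}$ are uniformly bounded in $L^2$. Now use \eqref{transv} and the density of smooth functions.

(c) Take $\rho=\frac121_{(-1,1)}$ and $P(z)=\int_z^\infty\rho$. For $\Psi\in C_c^\infty(\Omega)^n$,
\[
\frac1\eps\int_\Omega\rho_\eps\nabla d\cdot\Psi=\int_\Omega P_\eps\nabla\cdot\Psi\to\int_\Gamma\nu\cdot\Psi .
\]
Since $|\nabla d|=1$ a.e., expanding the square gives $[\nabla d-\Psi]_0=\norm{\nu-\Psi}_{L^2(\Gamma)}$. The right side can be made arbitrarily small.
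\end{proof}

We shall often use that, for rapidly decaying $r$,
\begin{equation}\label{rG}
\norm{r_\eps G}_{L^2(\Omega)}\le C\min\bigl(\norm{G}_{L^2(\Omega)},\eps^{1/2}[G]\bigr),\qquad\norm{r_\eps G}_{L^2(\Omega)}\to0\ \text{ for fixed }G\in L^2(\Omega).
\end{equation}

\subsection{On the weighted spaces}
Let $\PP$ be the set of functions $\rho$, continuous off a finite set, with $|\rho|\le r\sqrt\xi$ for some rapidly decaying $r$. For $z\ge0$, monotonicity gives $\zeta(z)\le\delta(z)^{3/4}\int_z^\infty\delta^{1/4}$. Hence, in both cases of \eqref{compat},
\begin{equation}\label{zeta}
\zeta\le C\xi^{3/4},\qquad s:=\zeta-\chi\in\PP .
\end{equation}
The second claim follows from $\zeta\le C\zeta^{1/3}\sqrt\xi$ on $(0,\infty)$ and $\xi\ge\frac12$ on $(-\infty,0)$. Note that $s(-z)=-s(z)$ for $z\neq0$.

\begin{lemma}\label{lem:dense}
The space $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega,\omega)$ for $\omega=\xi_\eps$ and $\omega=\delta_\eps$.
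\end{lemma}

\begin{proof}
If the profile is positive everywhere, the space is $H^1(\Omega)$. Otherwise $\pd\{\omega>0\}$ is close to $\Gamma$ and disjoint from it. By a partition of unity it suffices to treat $\phi$ supported in a small ball around a point of $\pd\{\omega>0\}$. By \eqref{transv}, $|d|$ decreases there at rate at least $c$ in some direction $e$, so $\omega(x+te)\ge\omega(x)$ for small $t>0$. The translations $\phi\mapsto\phi(\cdot+te)$ are thus contractions for $\norm{\cdot}_{0,\omega}$. They converge strongly to the identity as $t\to0$, since they do so on continuous functions. Each translate is $H^1$ in a neighbourhood of the support of $\omega$ and can be mollified.
\end{proof}

The next inequality replaces the trace inequality whose absence is discussed in \cite[\S5.2]{ALS}. For $\delta=-\xi'$ with compact support, compare \cite[Theorem 4.2]{BES}.

\begin{lemma}\label{lem:trace}
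For all $\phi\in H^1(\Omega,\xi_\eps)$,
\begin{equation}\label{trace}
\int_\Omega\frac{\eps^{-1}\xi_\eps+\delta_\eps}{1+d^2/\eps^2}\,\phi^2\le C\norm{\phi}_{1,\xi_\eps}^2 .
\end{equation}
Consequently, for each $\rho\in\PP$ there is a rapidly decaying $r$ with
\begin{equation}\label{basic}
\eps^{-1/2}\int_\Omega(|\rho_\eps|+\eps\delta_\eps)|G\phi|+\int_\Omega|\rho_\eps G\,\nabla\phi|\le C\norm{r_\eps G}_{L^2(\Omega)}\norm{\phi}_{1,\xi_\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\phi$ smooth. Put $\varrho=(\xi+\delta)/(1+z^2)$ and $P(z)=\int_z^\infty\varrho$. Monotonicity of the profiles and \eqref{compat} give $P\le C\xi$. Let $X=\sum\mu_ie_n^{(i)}$, where $e_n^{(i)}$ is the vertical direction of the $i$th chart. By \eqref{transv}, $X\cdot\nabla d\ge0$ in $\Omega$, and $X\cdot\nabla d\ge c$ in a fixed neighbourhood of $\Gamma$. Moreover,
\[
\frac1\eps\int_\Omega\varrho_\eps\phi^2\,X\cdot\nabla d=\int_\Omega P_\eps\nabla\cdot(\phi^2X)\le C\norm{\phi}_{1,\xi_\eps}^2 .
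\]
Outside that neighbourhood, $\eps^{-1}\varrho_\eps\le C\xi_\eps$ by \eqref{compat}. This proves \eqref{trace}, and \eqref{basic} follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Compactness}
The convergence $\wG$ is a form of weak convergence with respect to varying measures, as in \cite{Hut,Zhi}.

\begin{lemma}\label{lem:compact}
Each sequence $\eps\to0$ has a subsequence along which the following hold.
\begin{itemize}
\item[(a)] If $\norm{u^\eps}_{1,\xi_\eps}\le C$, there is $u\in H^1(\Os)$ such that $\xi_\eps(u^\eps,\nabla u^\eps)\rightharpoonup1_{\Os}(u,\nabla u)$ in $L^2(\Omega)$ and $u^\eps\wG u$.
\item[(b)] If $\norm{v^\eps}_{1,\delta_\eps}\le C$, then $v^\eps\wG v$ and $\nabla v^\eps\wG Z$, where $v\in H^1(\Gamma)$ and $Z\in L^2(\Gamma)^n$ has the tangential part $\surf v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\xi_\eps\ge\frac12$ in $\Os$, we may assume that $u^\eps\rightharpoonup u$ in $H^1(\Os)$. The first claim follows because $(\xi_\eps-\chi_\eps)^2/\xi_\eps$, read as $0$ where $\xi_\eps=0$, is bounded and tends to zero a.e.

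By \eqref{basic} and \eqref{layerlim}, $\limsup|\int\delta_\eps u^\eps G|\le C\norm{G}_{L^2(\Gamma)}$. So it suffices to test with $G=\Psi\cdot\nabla d$ for $\Psi\in C_c^\infty(\Omega)^n$, as the layer traces $\Psi\cdot\nu$ are dense in $L^2(\Gamma)$. By Lemma \ref{lem:dense} and \eqref{zeta},
\[
\int_\Omega\delta_\eps u^\eps\Psi\cdot\nabla d=\int_\Omega\zeta_\eps\nabla\cdot(u^\eps\Psi)=\int_{\Os}\nabla\cdot(u^\eps\Psi)+O(\eps^{1/2})\to\int_\Gamma u\,\Psi\cdot\nu .
\]

(b) We have $\limsup|\int\delta_\eps v^\eps G|\le C\norm{G}_{L^2(\Gamma)}$, and likewise for $\nabla v^\eps$. A diagonal argument and the Riesz theorem give limits $v$ and $Z$ in $L^2(\Gamma)$. Let $\psi$ be smooth with compact support in a chart, and let $j<n$. Since $\delta_\eps\nabla d=-\nabla\zeta_\eps$ is a gradient, Lemma \ref{lem:dense} gives
\[
\int_\Omega\delta_\eps\bigl(\pd_nd\,\pd_j(v^\eps\psi)-\pd_jd\,\pd_n(v^\eps\psi)\bigr)=0 .
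\]
Lemma \ref{lem:layer}(c) allows us to pass to the limit. Using $\nu\,d\mathcal H^{n-1}=(-\nabla\gamma,1)\,dx'$, we get
\[
\int\psi\,Z\cdot(e_j+\pd_j\gamma\,e_n)+v\,\pd_j\bigl(\psi(x',\gamma(x'))\bigr)\,dx'=0 .
\]
Thus $v(x',\gamma(x'))$ has the weak derivatives $Z\cdot(e_j+\pd_j\gamma\,e_n)\in L^2$. The vectors $e_j+\pd_j\gamma\,e_n$ span the tangent space, and the claim follows.
\end{proof}

\subsection{The consistency error}\label{sec:res}
For the rest of this section let Assumption \ref{as:R1} hold, so that $\xi-\chi$ and $\xi-\zeta$ belong to $\PP$.

We use the following regularity theorem \cite[Theorem 4.18]{McL}. Let $k\ge1$, $\Gamma\in C^{k,1}$ and $\A\in C^{k-1,1}$, and let $u\in H^1(\Os)$ satisfy $\nabla\cdot(\A\nabla u)\in H^{k-1}(\Os)$. If the conormal derivative of $u$ is in $H^{k-1/2}(\Gamma)$, or its trace is in $H^{k+1/2}(\Gamma)$, then $u\in H^{k+1}(\Os)$, with the corresponding estimate. Together with interior $H^2$ regularity for Lipschitz coefficients, applied in charts of $\Gamma$, this gives
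\begin{equation}\label{reg}
\begin{aligned}
\norm{u^E}_{H^2(\Omega)}+\norm{v}_{H^1(\Gamma)}&\le CN_0,\qquad N_0:=\norm{f}_{L^2(\Omega)}+\norm{g}_{L^2(\Gamma)}+\norm{h}_{H^{1/2}(\Gamma)},\\
\norm{u^E}_{H^3(\Omega)}+\norm{v}_{H^2(\Gamma)}&\le CN_2\qquad\text{under Assumption \ref{as:R2}}.
\end{aligned}
\end{equation}
Nothing else about the extension $u^E$ will be used. The form $\fa^\eps$ is bounded and coercive, uniformly in $\eps$, for the norm
\[
\norm{(\phi,\psi)}_\eps^2=\norm{\phi}_{1,\xi_\eps}^2+\norm{\psi}_{1,\delta_\eps}^2+(K+\beta)\norm{\phi}_{0,\delta_\eps}^2 .
\]
Define the error $\ee=(e_u,e_v)=(u^\eps-u^E,v^\eps-v^E)$, the residual $R=\fa^\eps(\ee,\cdot)$, and
\[
\sigma=\A\nabla u^E,\qquad F=f-au^E,\qquad Q=h^E+K(v^E-u^E)-\beta u^E .
\]
Subtracting the bulk equation of (CSI), we find $R(\phi,\psi)=R_B(\phi)+R_S(\psi)$ with
\begin{align}
R_B(\phi)&=\int_\Omega(\xi_\eps-\chi_\eps)(F\phi-\sigma\cdot\nabla\phi)+\int_\Omega\delta_\eps Q\phi-\int_\Gamma Q\phi,\label{RB}\\
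R_S(\psi)&=\int_\Omega\delta_\eps\Bigl(\bigl(g^E+K(u^E-v^E)-bv^E\bigr)\psi-\B\nabla v^E\cdot\nabla\psi\Bigr).\label{RS}
\end{align}

\begin{lemma}\label{lem:res}
Write $\Phi=(\phi,\psi)$.
\begin{itemize}
\item[(a)] We have $|R(\Phi)|\le C\eps^{1/2}N_0\norm{\Phi}_\eps$. For fixed data with $N_0<\infty$,
\[
R(\Phi)=\int_\Omega(\zeta_\eps-\xi_\eps)\,\sigma\cdot\nabla\phi+o(\eps^{1/2})\norm{\Phi}_\eps .
\]
\item[(b)] In both cases of Theorem \ref{thm:rates},
\[
|R_B(\phi)|\le CN_k\min\bigl(\eps^{k-1/2}\norm{\phi}_{1,\xi_\eps},\ \eps^k\norm{\phi}_{H^2(\Omega)}\bigr),\qquad|R_S(\psi)|\le C\eps^kN_k\norm{\psi}_{1,\delta_\eps}.
\]
\item[(c)] If $N_1<\infty$, $\phi\in H^2(\Omega)$ and $\psi\in H^1(\Gamma)$, then $\eps^{-1}R(\phi,\psi^E)\to\mu\int_\Gamma(F\phi-\sigma\cdot\nabla\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Phi$ vanishes in $\Tub^{\eta/2}$, then \eqref{RB}, \eqref{RS} and \eqref{basic} give $|R(\Phi)|\le C_j\eps^jN_0\norm{\Phi}_\eps$ for every $j$. The same holds for the integral in (a). After multiplication by $\vartheta(2d/\eta)$ we may therefore assume that $\Phi$ has compact support in $T=\Tub^\eta$. By density, the identities below need only be checked for smooth test functions. Functions defined on $T$ are extended by zero.

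\emph{Step 1: the surface residual.} For $|t|<\eta$ and $p\in\Gamma$ write $\psi_t(p)=\psi(p+t\nu(p))$, and let $\delta_\eps(t)=\eps^{-1}\delta(t/\eps)$. Let $H=\nabla^2d|_\Gamma$. The volume element is $J_t=\det(I+tH)$, and the tangential part of $\nabla\psi$ is $(I+tH)^{-1}\surf\psi_t$. Since $\B\nabla v^E$ is tangential, $R_S(\psi)=\int\delta_\eps(t)L_t(\psi_t)\,dt$, where
\[
L_t(\varphi)=\int_\Gamma J_t\Bigl(\bigl(g+K(u^E_t-v)-bv\bigr)\varphi-(I+tH)^{-1}\B(I+tH)^{-1}\surf v\cdot\surf\varphi\Bigr).
\]
The surface equation says that $L_0=0$. By \eqref{reg}, the map $t\mapsto u^E_t\in L^2(\Gamma)$ is of class $H^2\subset C^{1,1/2}$. With $L'=\pd_tL_t|_{t=0}$ we obtain
\[
\norm{L'}_{H^{-1}(\Gamma)}\le CN_0,\qquad\norm{L_t-tL'}_{H^{-1}(\Gamma)}\le C|t|^{3/2}N_0 .
\]
Hence $|R_S(\psi)|\le C\eps N_0\norm{\psi}_{1,\delta_\eps}$. Since $\delta$ and $\vartheta$ are even, we also get $R_S(\psi^E)=O(\eps^{3/2})$ for fixed $\psi\in H^1(\Gamma)$.

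Under Assumption \ref{as:R2}, the map $t\mapsto u_t^E$ is $C^2$, so $\norm{L_t-tL'}_{H^{-1}(\Gamma)}\le Ct^2N_2$. Also $H$ and $\B$ are Lipschitz and $v\in H^2(\Gamma)$, so an integration by parts on $\Gamma$ gives $\norm{L'}_{L^2(\Gamma)}\le CN_2$. Let $P(z)=\int_{|z|}^\infty\tau\delta(\tau)\,d\tau$. Then $P'=-z\delta$, and $P\le r\sqrt\delta$ with $r$ rapidly decaying. Therefore
\[
\Bigl|\int t\,\delta_\eps(t)L'(\psi_t)\,dt\Bigr|=\eps\Bigl|\int P(t/\eps)L'(\pd_t\psi_t)\,dt\Bigr|\le C\eps^2N_2\norm{\nabla\psi}_{0,\delta_\eps}.
\]
This proves all that is needed for $R_S$.

\emph{Step 2: splitting the bulk residual.} Integration by parts along normals gives
\[
\int_\Omega\delta_\eps Q\phi-\int_\Gamma Q\phi=\int_Ts_\eps\bigl(\pd_\nu(Q\phi)+Q\phi\,\Delta d\bigr).
\]
The only derivative of $Q$ that occurs is $\pd_\nu Q=-(K+\beta)\pd_\nu u^E$. With $F_1=F+\pd_\nu Q+Q\Delta d$ we get $R_B=R_0+R_1$, where
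\[
R_0(\phi)=\int_T(\xi_\eps-\zeta_\eps)(F\phi-\sigma\cdot\nabla\phi),\qquad R_1(\phi)=\int_Ts_\eps\bigl(F_1\phi-(\sigma-Q\nu)\cdot\nabla\phi\bigr).
\]
Write $\sigma-Q\nu=\sigma_\tau+q\nu$, where $\sigma_\tau$ is tangential and $q=\sigma\cdot\nu-Q$. The boundary condition says that $q=0$ on $\Gamma$. Hardy's inequality along normals therefore gives $\norm{q/d}_{L^2(\Tub^t)}\le C\norm{\pd_\nu q}_{L^2(\Tub^t)}$ for $t\le\eta$.

For the tangential part let $S(z)=-\int_{|z|}^\infty\zeta$. Then $S'=s$, and $S\in\PP$ by \eqref{zeta} and the monotonicity of $\xi$. Put $M_{ij}=\nu_i\sigma_j-\nu_j\sigma_i$ and $Y_j=\sum_i\pd_iM_{ij}$. Since $M$ is antisymmetric, $\sum_{i,j}\int\pd_i(\eps S_\eps M_{ij})\,\pd_j\phi=0$. This means that $\int s_\eps\sigma_\tau\cdot\nabla\phi=-\eps\int S_\eps Y\cdot\nabla\phi$. With $\tilde s(z)=zs(z)\in\PP$ we arrive at
\begin{equation}\label{R1}
R_1(\phi)=\int_Ts_\eps F_1\phi+\eps\int_T\Bigl(S_\eps Y-\tilde s_\eps\frac qd\,\nu\Bigr)\cdot\nabla\phi .
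\end{equation}

\emph{Step 3: first order.} By \eqref{reg}, the $L^2(T)$ norms of $F,F_1,Y,q/d$ and the quantity $[\sigma]$ are at most $CN_0$. By \eqref{basic} and \eqref{rG}, the last term of \eqref{R1} is at most $C\eps N_0\norm{\phi}_{1,\xi_\eps}$, and it is $o(\eps)\norm{\phi}_{1,\xi_\eps}$ for fixed data. The same two inequalities, applied to the other terms of $R_0+R_1$, prove (a).

Next, $[F]+[F_1]\le CN_1$. Lemma \ref{lem:layer} gives, for rapidly decaying $\rho$,
\begin{equation}\label{H2test}
\int_\Omega|\rho_\eps G|\,(|\phi|+|\nabla\phi|)\le C\eps[G]\norm{\phi}_{H^2(\Omega)} .
\end{equation}
This yields (b) for $k=1$. Claim (c) follows from \eqref{layerlim}, since $F,F_1,\sigma$ have layer traces, $\int(\xi-\zeta)=\mu$ and $\int s=0$.

\emph{Step 4: second order.} For $k=2$ we have $R_0=0$. One more integration along normals gives
\[
\int_Ts_\eps F_1\phi=-\eps\int_TS_\eps\bigl((\pd_\nu F_1+F_1\Delta d)\phi+F_1\pd_\nu\phi\bigr).
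\]
By \eqref{reg} and Lemma \ref{lem:layer}(b), $[\nabla f]+[\nabla^2u^E]\le CN_2$. Hence $[\pd_\nu F_1]+[Y]+[q/d]\le CN_2$. Thus
\[
|R_B(\phi)|\le\eps\int_T\rho_\eps G\,(|\phi|+|\nabla\phi|)
\]
with $\rho=|S|+|\tilde s|\in\PP$ and $[G]\le CN_2$. Now \eqref{basic}, \eqref{rG} and \eqref{H2test} give (b).
\end{proof}

\subsection{The boundary layer}
On $\{\xi>0\}$ define $W(z)=\int_{-\infty}^z(\zeta-\xi)/\xi$. Extend $y$ to $\Omega$ by $y=\vartheta(d/\eta)\,(\sigma\cdot\nu)/(\A\nu\cdot\nu)\in H^1(\Omega)$.

\begin{lemma}\label{lem:corr}
For fixed data with $N_0<\infty$, the function $c^\eps=\eps W_\eps y$ satisfies
\begin{gather}
\norm{c^\eps}_{0,\xi_\eps}+\norm{c^\eps}_{0,\delta_\eps}+\norm{\nabla c^\eps-(W')_\eps\,y\nu}_{0,\xi_\eps}=O(\eps),\label{corr1}\\
\norm{\ee-(c^\eps,0)}_\eps=o(\eps^{1/2}).\label{corr2}
\end{gather}
\end{lemma}

\begin{proof}
The function $W$ decays rapidly at $-\infty$. By \eqref{zeta}, $|W'|\le C\xi^{-1/4}$, so $|W(z)|\le C(1+z)\xi(z)^{-1/4}$ for $z\ge0$. In case (B), $W'$ is even bounded. Hence $\xi W^2$, $\delta W^2$ and $\xi(W')^2$ decay rapidly, and \eqref{corr1} follows from \eqref{rG}.

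By \eqref{corr1} and Lemma \ref{lem:res}(a),
\[
\fa^\eps(\ee-(c^\eps,0),\Phi)=\int_\Omega(\zeta_\eps-\xi_\eps)\,X\cdot\nabla\phi+o(\eps^{1/2})\norm{\Phi}_\eps,\qquad X=\sigma-y\A\nu .
\]
As before, we may assume that $\phi$ is smooth and supported in $T$. There $X\in H^1$ and $X\cdot\nabla d=0$. Therefore the integral equals $-\int(\zeta_\eps-\xi_\eps)\phi\,\nabla\cdot X$, as one sees by approximating $\xi$ uniformly by smooth functions. By \eqref{basic} and \eqref{rG} this is $o(\eps^{1/2})\norm{\Phi}_\eps$. Coercivity gives \eqref{corr2}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Well-posedness and strong convergence}
We prove Theorem \ref{thm:conv}. For fixed $\eps$, \eqref{trace} shows that the bilinear forms of (CDD) and \eqref{DDD} are bounded. They are coercive with constant $\theta$. By \eqref{basic} and Lemma \ref{lem:layer}(a), the right-hand sides are bounded uniformly in $\eps$. The Lax--Milgram theorem gives unique solutions, and
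\[
\norm{u^\eps}_{1,\xi_\eps}^2+\norm{v^\eps}_{1,\delta_\eps}^2+K_\eps\norm{v^\eps-u^\eps}_{0,\delta_\eps}^2+\norm{w^\eps}_{1,\xi_\eps}^2+\eps^{-m}\norm{w^\eps}_{0,\delta_\eps}^2\le C .
\]
Let $u,v,Z$ be subsequential limits as in Lemma \ref{lem:compact}. We identify them, which also shows that the whole family converges. Let $\phi,\psi,\varphi\in C^\infty(\overline\Omega)$. The function $\psi+d\varphi$ has the layer trace $\psi$, and its gradient has the layer trace $\nabla\psi+\varphi\nu$.

\emph{The case $K<\infty$.} Test (CDD) with $(\phi,\psi+d\varphi)$ and pass to the limit:
\begin{equation}\label{limit}
a_B(u,\phi)+\int_\Gamma\bigl(\B Z\cdot(\nabla\psi+\varphi\nu)+bv\psi+\beta u\phi+K(v-u)(\psi-\phi)\bigr)=\fl(\phi,\psi).
\end{equation}
Taking $\phi=\psi=0$ gives $\B Z\cdot\nu=0$, that is, $Z=\Lambda\surf v$. So \eqref{limit} is the weak form of (CSI) for smooth test pairs. These pairs are dense; for $H^1(\Gamma)$ this follows by mollifying in the variable $x'$ of each chart.

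\emph{The case $K=\infty$.} The a priori bound gives $u=v$ on $\Gamma$. Use $\psi+d\varphi$ as the test function in both equations, so that the coupling term vanishes identically. We obtain \eqref{limit} with $\phi=\psi+d\varphi$ and without the term in $K$. The choice $\varphi=0$, $\psi\in C_c^\infty(\Os)$ shows that $a_B(u,\phi)=\int_{\Os}f\phi$ for all $\phi\in H_0^1(\Os)$. Since $d\varphi\in H^1_0(\Os)$, the choice $\psi=0$ again gives $Z=\Lambda\surf v$.

It remains to see that smooth pairs $(\psi,\psi)$ are dense among all pairs $(\phi_0,\psi_0)$ that agree on $\Gamma$. Take smooth $\psi_j\to\psi_0$ in $H^1(\Gamma)$. The traces of $\phi_0-\psi_j$ tend to zero in $H^{1/2}(\Gamma)$, so the distance of $\phi_0-\psi_j$ from $H_0^1(\Os)$ tends to zero. Adding suitable elements of $C_c^\infty(\Os)$ to $\psi_j$ proves the claim.

\emph{Strong convergence.} By \eqref{layerlim}, the assertion does not depend on the choice of the extensions $V$ and $Z$. If $K=\infty$ we take $V=u^E$. Regard $\fa^\eps$ as a form on triples, with the third entry in the place of $\nabla v$. Put $\mathbf u^\eps=(u^\eps,v^\eps,\nabla v^\eps)$ and $\mathbf u=(u^E,V,Z)$. Then
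\[
\fa^\eps(\mathbf u^\eps,\mathbf u^\eps)=\fl^\eps(U^\eps)\to\fl(U)=\fa(U,U).
\]
By Lemmas \ref{lem:layer} and \ref{lem:compact}, each of $\fa^\eps(\mathbf u^\eps,\mathbf u)$, $\fa^\eps(\mathbf u,\mathbf u^\eps)$ and $\fa^\eps(\mathbf u,\mathbf u)$ has the same limit. Here we use that $\B Z\cdot Z=\Beff\surf v\cdot\surf v$ on $\Gamma$, and that the coupling terms in these three expressions vanish if $K=\infty$. Hence $\fa^\eps(\mathbf u^\eps-\mathbf u,\mathbf u^\eps-\mathbf u)\to0$, which gives all of (i).

\emph{The Dirichlet problem.} By Lemma \ref{lem:compact}(a) and the a priori bound, any subsequential limit of $w^\eps$ lies in $H^1_0(\Os)$. For $\phi\in C_c^\infty(\Os)$ the penalty term in \eqref{DDD} is at most $C\eps^{-m/2}\norm{\phi}_{0,\delta_\eps}$, which tends to zero for every $m$. So the limit is $w$. Finally,
\[
a_B^\eps(w^\eps,w^\eps)\le\int_\Omega\xi_\eps fw^\eps-a_B^\eps(\tilde g,w^\eps)\to a_B(w,w),
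\]
and therefore $a_B^\eps(w^\eps-w,w^\eps-w)\to0$. \qed

\subsection{Error estimates}
We prove Theorem \ref{thm:rates}. Coercivity and Lemma \ref{lem:res} give
\begin{equation}\label{energy}
\norm{\ee}_\eps\le C\eps^{1/2}N_0,\qquad\norm{\ee}_\eps\le C\eps^{k-1/2}N_k .
\end{equation}

\emph{The bulk error in $L^2$.} We use the Aubin--Nitsche duality argument. The adjoint problems have the coefficients $\A^T,\B^T$ and satisfy Assumption \ref{as:R1}. We mark their data, solutions and errors with a hat. Then
\begin{equation}\label{dual}
\hat\fl^\eps(\ee)=\fa^\eps(\ee,\hat U^\eps)=R(\hat u^E,\hat v^E)+\fa^\eps(\ee,\hat\ee).
\end{equation}
To the first term apply Lemma \ref{lem:res}(b) and \eqref{reg}. In the second term, apply the second bound of \eqref{energy} to $\ee$ and the first to $\hat\ee$. For $\hat g=0$ this gives
\begin{equation}\label{dual2}
\Bigl|\int_\Omega(\xi_\eps\hat f+\delta_\eps\hat h^E)\,e_u\Bigr|\le C\eps^kN_k\bigl(\norm{\hat f}_{L^2(\Omega)}+\norm{\hat h}_{H^{1/2}(\Gamma)}\bigr).
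\end{equation}
The choice $\hat f=1_{\Os}e_u$, $\hat h=0$ proves the $L^2$ estimate.

\emph{The surface error.} Testing the error equation with $(0,e_v)$ gives
\[
\theta\norm{e_v}_{1,\delta_\eps}^2\le R_S(e_v)+K\int_\Omega\delta_\eps e_ue_v .
\]
By Lemma \ref{lem:res}(b) it remains to show, for $K>0$, that
\begin{equation}\label{cross}
\Bigl|\int_\Omega\delta_\eps e_u\psi\Bigr|\le C\eps^kN_k\norm{\psi}_{1,\delta_\eps}\qquad\text{for all }\psi\in H^1(\Omega,\delta_\eps).
\end{equation}
Let $\psi_0$ be the trace of $\psi$ on $\Gamma$, and fix $z_0>0$ with $\delta(z_0)>0$. The trace theorem for $(p,z)\mapsto\psi_{\eps z}(p)$ on $\Gamma\times(-z_0,z_0)$ gives $\norm{\psi_0}_{H^{1/2}(\Gamma)}\le C\norm{\psi}_{1,\delta_\eps}$. Hence \eqref{dual2} bounds the contribution of $\psi_0^E$ to \eqref{cross}.

By the monotonicity of $\delta$,
\[
\delta_\eps(t)|\psi_t-\psi_0|^2\le t\int_0^t\delta_\eps(\tau)|\pd_\tau\psi_\tau|^2\,d\tau,\qquad\text{so}\qquad
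\int_{\Tub^{\sqrt\eps}}\delta_\eps|\psi-\psi_0^E|^2\le C\eps\norm{\nabla\psi}_{0,\delta_\eps}^2 .
\]
Since $\norm{e_u}_{0,\delta_\eps}\le C\eps^{k-1/2}N_k$ by \eqref{energy}, this bounds the contribution of $\psi-\psi_0^E$ on $\Tub^{\sqrt\eps}$.

The integral of $\delta_\eps$ over $\Omega\setminus\Tub^{\sqrt\eps}$ is $O(\eps^j)$ for every $j$. By H\"older's inequality, \eqref{cross} therefore follows once we know that
\begin{equation}\label{Lalpha}
\int_\Omega\delta_\eps|e_u|^\alpha\le CN_1^\alpha\qquad\text{for some }\alpha>2 .
\end{equation}
Choose $\alpha>2$ with $H^1(\Omega)\subset L^\alpha(\Omega)$ and $H^{1/2}(\Gamma)\subset L^\alpha(\Gamma)$. The trace theorem on parallel surfaces gives $\int\delta_\eps|u^E|^\alpha\le CN_1^\alpha$. For $u^\eps$, let $\Theta(t)=t\min(|t|,L)^{\alpha-2}$ with $L>0$. This function is Lipschitz and increasing. Uniformly in $L$,
\[
|\Theta(t)|^{\alpha/(\alpha-1)}\le t\Theta(t),\qquad t\Theta(t)\le C\bigl(\tau\Theta(\tau)+(t-\tau)(\Theta(t)-\Theta(\tau))\bigr).
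\]
For the second inequality, distinguish the cases $|\tau|\ge|t|/2$ and $|\tau|<|t|/2$. Now test (CDD) with $(\Theta(u^\eps),\Theta(v^\eps))$ and drop the gradient terms, which are nonnegative. Since $K>0$, the finite quantity
\[
I=\int_\Omega(\xi_\eps+\delta_\eps)u^\eps\Theta(u^\eps)+\delta_\eps v^\eps\Theta(v^\eps)
\]
satisfies $I\le CN_1I^{1-1/\alpha}$. Letting $L\to\infty$ proves \eqref{Lalpha}. \qed

\subsection{Leading error and optimality}
We prove Theorem \ref{thm:sharp}. Since $\int\xi(W')^2=\kappa$, claim (i) follows from Lemma \ref{lem:corr} and \eqref{layerlim}.

Fix $\hat f\in L^2(\Os)$, extended by zero, $\hat g\in L^2(\Gamma)$ and $\hat h=0$. Lemma \ref{lem:corr}, applied to $\ee$ and $\hat\ee$, gives
\[
\eps^{-1}\fa^\eps(\ee,\hat\ee)\to\kappa\int_\Gamma y\hat y\,\A\nu\cdot\nu=\kappa\int_\Gamma y\bigl(K\hat v-(K+\beta)\hat u\bigr),
\]
where the last step uses the adjoint boundary condition. Combine this with \eqref{dual} and Lemma \ref{lem:res}(c). By Theorem \ref{thm:rates} we may replace $\xi_\eps\hat f$ by $\hat f$, and we obtain
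\begin{equation}\label{first}
\frac1\eps\Bigl(\int_{\Os}\hat fe_u+\int_\Omega\delta_\eps\hat g^Ee_v\Bigr)\to\kappa\int_\Gamma y\bigl(K\hat v-(K+\beta)\hat u\bigr)+\mu\int_\Gamma(F\hat u-\sigma\cdot\nabla\hat u).
\end{equation}

(ii) If $\mu=0$, the right side of \eqref{first} equals $\fa((u_1,v_1),\hat U)=\int_{\Os}\hat fu_1+\int_\Gamma\hat gv_1$. As $\eps^{-1}\norm{e_v}_{0,\delta_\eps}$ is bounded, both convergence statements follow. With $\mathcal L=-\surf\cdot(\B\surf)+b$, the equations on $\Gamma$ read
\[
\A\nabla u_1\cdot\nu=Kv_1-(K+\beta)(u_1+\kappa y),\qquad\mathcal Lv_1+Kv_1=K(u_1+\kappa y).
\]
If $u_1=0$ and $K+\beta>0$, they give $\mathcal Lv_1+\frac{K\beta}{K+\beta}v_1=0$. Hence $v_1=0$ and $\kappa y=0$. If $v_1=0$ and $K>0$, then $u_1+\kappa y=0$ on $\Gamma$, and the conormal derivative of $u_1$ vanishes. Hence $u_1=0$ and again $\kappa y=0$.

(iii) Let $(u_2,v_2)$ solve (CSI) with the data $(0,0,\A\nu\cdot\nu)$, so that
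\begin{equation}\label{U2}
\int_\Gamma(\A\nu\cdot\nu)\,\hat u=\int_{\Os}\hat fu_2+\int_\Gamma\hat gv_2 .
\end{equation}
We have $u_2\ne0$, since $u_2=0$ would force $v_2=0$ and then $\A\nu\cdot\nu=0$. If $K>0$, then also $v_2\ne0$, since $v_2=0$ would force $u_2=0$ on $\Gamma$ and hence in $\Os$. For $j=2,3$ consider the smooth solution and data
\begin{equation}\label{manu}
u^E=\vartheta(d/\eta)\,d^j,\qquad v=0,\qquad f=-\nabla\cdot(\A\nabla u^E)+au^E\ \text{ in }\Omega,\qquad g=h=0 .
\end{equation}

Suppose first that $\delta\ne-\xi'$. If $\mu=0$, apply (ii) to any smooth solution with $y\not\equiv0$. If $\mu\ne0$, take \eqref{manu} with $j=2$. Then $\sigma=0$ and $F=-2\A\nu\cdot\nu$ on $\Gamma$. By \eqref{first} and \eqref{U2}, $\eps^{-1}\ee$ has the weak limit $-2\mu(u_2,v_2)$, which gives the lower bounds.

Now suppose that $\delta=-\xi'$. For \eqref{manu}, an integration by parts gives
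\[
R(\phi,\psi)=\int_\Omega\delta_\eps(Ku^E\psi-q\phi),\qquad q=jd^{j-1}\A\nu\cdot\nu+O(|d|^j)\ \text{ near }\Gamma .
\]
For $j=3$, \eqref{basic} shows that $\norm{\ee}_\eps=O(\eps^2)$. The last term of \eqref{dual} is then $O(\eps^{5/2})$. By \eqref{layerlim} and \eqref{U2}, $\eps^{-2}\ee$ has the weak limit $-3(\int z^2\delta)\,(u_2,v_2)$. This gives the lower bounds of order $\eps^2$.

For $j=2$ take $\phi=\eps P_\eps$, where $0\le P\in C_c^\infty(-z_0,0)$, $P\ne0$ and $\delta(z_0)>0$. Then
\[
c\eps^2\le R(\phi,0)=\fa^\eps(\ee,(\phi,0))\le C\eps^{1/2}\norm{e_u}_{H^1(\Os)}+C\eps\norm{\ee}_\eps .
\]
The last term is $O(\eps^{5/2})$ by \eqref{energy}, so $\norm{e_u}_{H^1(\Os)}\ge c\eps^{3/2}$. \qed

\subsection{The Dirichlet problem}
We prove Theorem \ref{thm:dir}.

\emph{Upper bound.} Let $N=\norm{f}_{L^2(\Omega)}+\norm{\tilde g}_{H^2(\Omega)}$. Put $F=f-a(w+\tilde g)$ and $\sigma=\A\nabla(w+\tilde g)$ in $\Omega$, and take $\sigma\cdot\nu$ on $\Gamma$ from inside. Since $\norm{w}_{H^2(\Os)}\le CN$ and $w=0$ on $\Gamma$,
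\[
\norm{w_t}_{L^2(\Gamma)}\le C|t|N,\qquad[\sigma]+[\nabla w]+[w/d]+\norm{\sigma\cdot\nu}_{L^2(\Gamma)}\le CN .
\]
Let $\bar w=(1-\vartheta(d/\lambda))w$. Then $w-\bar w$ is supported in $\Tub^{2\lambda}$, and
\begin{equation}\label{wbar}
[\nabla\bar w]\le CN,\qquad\norm{w-\bar w}_{H^1(\Omega)}^2+\eps^{-m}\norm{\bar w}_{0,\delta_\eps}^2\le C\lambda N^2 .
\end{equation}
For the last term we used \eqref{lambda} in $T$ and the rapid decay of $\delta$ outside $T$.

Let $a_D^\eps(\phi,\varphi)=a_B^\eps(\phi,\varphi)+\eps^{-m}\int\delta_\eps\phi\varphi$, let $\norm{\phi}_D^2=a_D^\eps(\phi,\phi)$, and let $e=w^\eps-\bar w$. Then $a_D^\eps(e,\cdot)=R_D$, where
\[
R_D(\phi)=\int_\Omega(\xi_\eps-\chi_\eps)(F\phi-\sigma\cdot\nabla\phi)-\int_\Gamma(\sigma\cdot\nu)\phi+a_B^\eps(w-\bar w,\phi)-\eps^{-m}\int_\Omega\delta_\eps\bar w\phi .
\]
The one-dimensional trace inequality on $-\eps z_0<t<0$ gives
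\[
\norm{\phi}_{L^2(\Gamma)}^2\le C\bigl(\norm{\phi}_{0,\delta_\eps}^2+\eps\norm{\nabla\phi}_{0,\xi_\eps}^2\bigr)\le C\lambda\norm{\phi}_D^2 .
\]
Together with \eqref{basic} and \eqref{wbar}, this shows that
\begin{equation}\label{Denergy}
\norm{e}_D^2\le C\lambda N^2,\qquad\eps^{-m}\norm{w^\eps}_{0,\delta_\eps}^2\le C\lambda N^2,
\end{equation}
and the $H^1$ estimate follows.

For the adjoint problem with source $\hat f$ and zero boundary values we have, as in \eqref{dual},
\[
\int_\Omega\xi_\eps\hat fe=R_D(\hat\phi)+a_D^\eps(e,\hat e),\qquad\hat\phi=(1-\vartheta(d/\lambda))\hat w .
\]
By Lemma \ref{lem:layer}, the first term of $R_D(\hat\phi)$ is at most $C\eps(N+\norm{f}_{H^1(\Omega)})\norm{\hat f}_{L^2(\Omega)}$. The second term vanishes. The third is an integral over $\Tub^{2\lambda}$. By \eqref{wbar} and \eqref{Denergy}, the third and fourth terms and $a_D^\eps(e,\hat e)$ are each at most $C\lambda N\norm{\hat f}_{L^2(\Omega)}$. Taking $\hat f=1_{\Os}e$ and using $\norm{w-\bar w}_{L^2(\Omega)}\le C\lambda^{3/2}N$ proves the $L^2$ estimate.

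\medskip
For the lower bounds let $\Os=B_1$, $\Omega=B_2$, $\A=I$ and $a=1$. All functions below are radial, and we write $\varrho=|x|$.

\emph{Lower bound for $m\le1$.} Let $\tilde g\in C_c^\infty(B_2)$ be nonincreasing in $\varrho$ with slope $-1$ near $\Gamma$, and let $f=-\Delta\tilde g+\tilde g$. Then $w=0$ and
\[
-\nabla\cdot(\xi_\eps\nabla w^\eps)+(\xi_\eps+\eps^{-m}\delta_\eps)w^\eps=\nabla\xi_\eps\cdot\nabla\tilde g\ge0 .
\]
Testing with the negative part of $w^\eps$ gives $w^\eps\ge0$. Testing with $1$ gives $\eps^{-m}\int\delta_\eps w^\eps\to|\Gamma|$. By \eqref{Denergy}, $\norm{w^\eps}_{0,\delta_\eps}\le C\eps^m$. So we can fix $z_1>0$ with $\xi(z_1)>0$ and $\zeta(z_1)$ so small that $\{|d|>\eps z_1\}$ contributes at most $|\Gamma|/2$ to $\eps^{-m}\int\delta_\eps w^\eps$. Hence $w^\eps(\varrho_1)\ge c\eps^m$ at some radius with $|\varrho_1-1|\le\eps z_1$.

Let $\Xi$ be the regular radial solution of the homogeneous equation with $\Xi(0)=1$. It is increasing. Integrating its equation over balls gives $\Xi'\le C\bigl(1+\eps^{-1}(1-\zeta_\eps)\bigr)\Xi$ on $[0,1+\eps z_1]$. So $1\le\Xi\le C$ there. The Wronskian $\varrho^{n-1}\xi_\eps(\Xi\,\pd_\varrho w^\eps-w^\eps\Xi')$ is nonincreasing and vanishes at $0$, so $w^\eps/\Xi$ is nonincreasing. Therefore $w^\eps\ge c\eps^m$ in $B_{\varrho_1}$, which is the claim.

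\emph{Lower bound for $m>1$.} Let $\tilde g=0$ and $f=2n+1-\varrho^2>0$. Then $w=1-\varrho^2$ in $B_1$, and $w^\eps\ge0$. Put $\mathcal E=\norm{w^\eps-w}_{L^2(B_1)}$. In $B_1$,
\[
\nabla\cdot(\xi_\eps\nabla w^\eps-\nabla w)\ge\xi_\eps(w^\eps-f)+2n\ge\xi_\eps(w^\eps-w).
\]
Integration over balls gives $\pd_\varrho(w^\eps-w)\ge-4(1-\xi_\eps)-C\mathcal E$ for $\frac12\le\varrho\le1$. There is a radius in $(\frac12,\frac34)$ at which $|w^\eps-w|\le C\mathcal E$. Integrating from this radius, we find for $0<t<\frac14$ that
\[
w^\eps(1-t)\ge t-4\eps\int_{-\infty}^{-t/\eps}(1-\xi)-C\mathcal E .
\]
Let $I_\eps=(\eps,\frac32\eps)$ for the double-obstacle pair and $I_\eps=(\frac14\lambda,\frac12\lambda)$ for the double-well pair. For $t\in I_\eps$ the right side is at least $t/2-C\mathcal E$. Indeed, in the first case $\int_{-\infty}^{-1}(1-\xi)=\frac12(\frac\pi2-1-\cos1)<\frac18$, and in the second case $t/\eps\to\infty$.

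If $\mathcal E=o(\lambda)$ along a sequence, then $w^\eps(1-t)\ge c\lambda$ on $I_\eps$, and so
\[
\lambda^{-1}\eps^{-m}\norm{w^\eps}_{0,\delta_\eps}^2\ge c\,\eps^{1-m}\inf_{t\in I_\eps}\delta(t/\eps).
\]
The infimum is a positive constant in the first case and $\eps^{(m-1)/2+o(1)}$ in the second. The right side therefore tends to infinity, which contradicts \eqref{Denergy}. \qed

\section{Discussion}\label{sec:disc}

\subsection{Comparison with the results in \cite{ALS}}
Let $\Gamma\in C^2$ and let $\B$ map tangent vectors to tangent vectors. Then we may take $V=v^E$ and $Z=\nabla v^E$ in Theorem \ref{thm:conv}. This recovers the strong convergence theorem of \cite{ALS}, without $C^3$ regularity and without the condition $b\ge K$. The case $K=\beta=0$ gives convergence of the unmodified Neumann approximation for boundary data in $L^2(\Gamma)$.

The condition on $\B$ is not among the stated assumptions in the arXiv version of \cite{ALS}. It is used there when the normal derivative of $v^\eps$ is dropped from $\B\nabla v^\eps\cdot\nabla\psi^E$, and the limit can change without it. For example, let $\Gamma$ be the unit circle with angle $\varphi$ and unit tangent $\tau$. Take $K=0$, $b=1$, $g=\cos\varphi$ and $\B=I+t(\tau\otimes\nu+\nu\otimes\tau)$ with $0<t<1$. Then $\B\tau\cdot\tau=1$ but $\Beff\tau\cdot\tau=1-t^2$. The limit is $\cos\varphi/(2-t^2)$, whereas the weak formulation with $\B$ has the solution $\frac12\cos\varphi$. For symmetric $\B$, formula \eqref{Beff} is the minimisation over normal components that is familiar from energies on low-dimensional structures \cite{BBS}.

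\subsection{Comparison with the results in \cite{LL}}
For the double-well pair we have $\xi'=-\sqrt2\,\xi(1-\xi)$ and $\zeta=3\xi^2-2\xi^3$. Hence
\[
\kappa=\frac1{\sqrt2}\int_0^1(1-t)(2t-1)^2\,dt=\frac1{6\sqrt2}.
\]
In the scaling $\tanh(3z)$ of \cite{LL} this becomes $\kappa=\frac1{36}$. For $K=0$ and $\A=I$, Theorem \ref{thm:sharp}(ii) then gives $\pd_\nu u_1+\beta u_1=-\frac1{36}\beta\,\pd_\nu u$. This is the boundary condition for the first-order error that was derived formally in \cite{LL}. Theorem \ref{thm:sharp} justifies it and extends it to general profiles and to the coupled system.

\subsection{Comparison with the results in \cite{BES,HJX}}
For $K=0$ and $\delta=-\xi'$ with compact support, the order $\eps^{3/2}$ in Theorem \ref{thm:rates} is that of \cite{BES}. The order $\eps^2$ for the Neumann problem is the elliptic counterpart of the estimate in \cite{HJX}. Theorem \ref{thm:rates} gives the $L^2$ estimate for the Robin problem in every dimension, without the extra hypothesis of \cite{BES}. It requires only finite smoothness, and it covers profiles with tails, unrelated profiles and the surface equation.

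For the Dirichlet problem we claim sharpness only in $L^2$. Indeed, for $\delta=-\xi'$, smooth data and a suitable penalty, \cite{BES} gives the order $\eps^{3/4}$ in $H^1$. We also note that the constant in Theorem \ref{thm:rates} depends on $K$ and $\beta$, and that Theorem \ref{thm:conv} provides no rate on general Lipschitz domains.

\end{document}
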